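\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\underline{g}}
\newcommand{\up}{\overline{g}}

\title[Monge-Amp\`ere equation with periodic data]{A short proof of the Liouville theorem for the Monge-Amp\`ere equation with periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Lu showed that an entire convex solution of $\det(D^2u)=f$, with $f$ periodic and bounded between two positive constants, differs from a quadratic polynomial by a periodic function. We give a short compactness proof, which needs no Harnack inequality, no periodic corrector and no estimate of second differences. The same proof covers all nonzero periodic measures, a case due to Jin, Li, Tran and Tu.
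\end{abstract}

\maketitle

\section{Introduction}

By the work of J\"orgens \cite{J}, Calabi \cite{Ca} and Pogorelov \cite{P}, the only smooth convex functions satisfying
\begin{align*}
\det(D^2u)=1\quad\text{in }\R^n
\end{align*}
are quadratic polynomials. Caffarelli removed the smoothness assumption, see \cite{CL1}.

Now replace the constant by a function $f$ of period $a_i>0$ in the $i$-th variable, $1\le i\le n$. In what follows, ``periodic'' always refers to these periods, and $D=\prod_i[0,a_i)$. Caffarelli and Li \cite{CL2} classified the entire convex solutions when $f$ is positive and H\"older continuous. They conjectured that continuity is not needed, and Li and Lu proved this.

\begin{theoremA}[\cite{LL}]
Suppose that $f$ is measurable and periodic, with $0<\inf f\le\sup f<\infty$. Every Alexandrov solution of $\det(D^2u)=f$ in $\R^n$ has the form
\begin{align}\label{form}
u(x)=\tfrac12x^TAx+b\cdot x+v(x),
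\end{align}
where $A$ is symmetric and positive definite, $\det A=|D|^{-1}\int_Df$, $b\in\R^n$, and $v$ is periodic and belongs to $C^{1,\alpha}(\R^n)$ for some $\alpha\in(0,1)$.
\end{theoremA}

They asked whether (\ref{form}) persists when $f$ is allowed to vanish. Jin, Li, Tran and Tu \cite{JLTT} showed that it does, even when $f$ is replaced by any nonzero periodic measure. The purpose of this note is to give one short proof of both results.

\medskip

Let us fix the notation. For a convex function $u$ on an open convex set, $\partial u(x)$ is the set of slopes of the affine functions supporting $u$ at $x$. The Monge-Amp\`ere measure of $u$ is $Mu(E)=|\partial u(E)|$, and $u$ is an Alexandrov solution of $\det(D^2u)=f$ if $Mu=f\,dx$. Measures are nonnegative, Borel and locally finite, and weak convergence is tested against continuous functions of compact support. We write $B=B_1$ for the open unit ball, and
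\begin{align*}
q(x)=\tfrac12|x|^2.
\end{align*}

Our tool is the following statement, in which nothing is assumed about the two measures except that they are equal.

\begin{theorem}\label{harmonic}
Let $u_k,v_k\in C(\bar B)$ be convex, with $Mu_k=Mv_k$ in $B$. Suppose that $u_k\to q$ uniformly and that $|v_k-u_k|\le\epsilon_k$ on $\bar B$, where $0<\epsilon_k\to0$. Then a subsequence of
\begin{align*}
g_k=\frac{v_k-u_k}{\epsilon_k}
\end{align*}
converges locally uniformly in $B$ to a harmonic function.
\end{theorem}

From it we deduce the theorems of \cite{LL} and \cite{JLTT}. Theorem A is the case $\mu=f\,dx$ below.

\begin{theorem}\label{main}
Let $\mu\neq0$ be a periodic measure, and let $u:\R^n\to\R$ be convex with $Mu=\mu$. Then (\ref{form}) holds with $A$ symmetric and positive definite, $\det A=\mu(D)/|D|$, $b\in\R^n$ and $v$ periodic. If $\mu=f\,dx$ with $0<\inf f\le\sup f<\infty$, then $v\in C^{1,\alpha}(\R^n)$ for some $\alpha\in(0,1)$.
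\end{theorem}

The proofs in \cite{CL2,LL,JLTT} have a common plan. One iterates a quantitative homogenization estimate to find the quadratic behavior of $u$ at infinity, estimates the second differences of $u$, constructs a periodic corrector, and compares $u$ with the resulting solution. This requires Harnack type inequalities for the linearized equation: those of Caffarelli and Guti\'errez \cite{CG} in \cite{CL2,LL}, and a new substitute for them in \cite{JLTT}.

None of these steps occurs here. We show directly that $u(x+a_ie_i)-u(x)$ is affine. This is a difference of two solutions, and it is $O(t^{1-\sigma})$ on the section $\{u<t\}$ for some $\sigma>0$. Theorem \ref{harmonic} rules out such slow growth unless the difference is affine. The compactness in Theorem \ref{harmonic} is what a Harnack inequality would normally provide. We obtain it by observing that, for small $\tau$, each of $u_k+\tau g_k$ and $u_k-\tau g_k$ touches its convex envelope on a set of nearly full $Mu_k$-measure. The two sets therefore nearly coincide, and this prevents $g_k$ from oscillating.

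Several ideas are borrowed. Improving an affine approximation by compactness is the method of Avellaneda and Lin \cite{AL} in homogenization; compare Savin \cite{S} for nonlinear equations. Comparing a solution with its lattice translates is a familiar device in periodic Liouville theorems, see Moser and Struwe \cite{MS}. The use of Minkowski's inequality to show that a difference of two convex functions has a contact set of nearly full measure comes from Caffarelli's $W^{2,p}$ estimate \cite{C2}. The relaxed limits in Section 3 are those of Barles and Perthame \cite{BP}. As far as we know, Theorem \ref{harmonic} and its proof by two contact sets are new.

\medskip

Section 2 lists the classical results that we quote. Theorem \ref{harmonic} is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminary}

We need the basic facts of Alexandrov's theory, see \cite[Chapter 1]{G} or \cite[Chapter 2]{F}.

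\begin{theoremB}
Let $\Omega$ be a bounded open convex set, and let $\phi,\psi,\phi_j$ be convex in $\Omega$.

(1) The slopes that belong to $\partial\phi(x)$ for more than one $x$ form a Lebesgue null set, and $M\phi$ is a measure.

(2) If $\phi_j\to\phi$ locally uniformly, then $M\phi_j\to M\phi$ weakly.

(3) If $\phi,\psi\in C(\bar\Omega)$, $M\psi\ge M\phi$ in $\Omega$ and $\psi\le\phi$ on $\partial\Omega$, then $\psi\le\phi$ in $\Omega$.

(4) If $\phi\in C(\bar\Omega)$ vanishes on $\partial\Omega$, then
\begin{align*}
|\phi(x)|^n\le C(n)(\operatorname{diam}\Omega)^{n-1}\operatorname{dist}(x,\partial\Omega)\,M\phi(\Omega).
\end{align*}

(5) Let $\Omega$ be a ball, and fix continuous boundary values. For every finite measure $\nu$ on $\Omega$, exactly one convex $\phi_\nu\in C(\bar\Omega)$ takes these values and satisfies $M\phi_\nu=\nu$. If $\nu_j\to\nu$ weakly with bounded total masses, then $\phi_{\nu_j}\to\phi_\nu$ locally uniformly.
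\end{theoremB}

We also use the J\"orgens-Calabi-Pogorelov theorem. The earlier proofs rely instead on the interior estimates for $\det(D^2u)=1$, from which it follows by scaling.

\begin{theoremC}[see \cite{CL1}, {\cite[Chapter 4]{F}}]
If $U:\R^n\to\R$ is convex and $MU=\kappa\,dx$ for a constant $\kappa>0$, then $U$ is a quadratic polynomial.
\end{theoremC}

As in \cite{LL}, the regularity of $v$ comes from the following theorem of Caffarelli. We use it for nothing else.

\begin{theoremD}[\cite{C1,C3}]
Let $\Omega$ be a bounded open convex set, and let $\phi\in C(\bar\Omega)$ be convex and constant on $\partial\Omega$. If $\lambda\,dx\le M\phi\le\Lambda\,dx$ with $0<\lambda\le\Lambda<\infty$, then $\phi\in C^{1,\alpha}_{loc}(\Omega)$ for some $\alpha=\alpha(n,\lambda,\Lambda)\in(0,1)$.
\end{theoremD}

\section{Proof of Theorem \ref{harmonic}}

We begin with Minkowski's determinant inequality, written for measures. Inequalities of this kind are known, see \cite{D,Le}; we include the short proof.

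\begin{lemm}\label{minkowski}
Let $\phi,\psi$ be convex in $B$. If $M\phi\ge a^n\nu$ and $M\psi\ge b^n\nu$ for a measure $\nu$ and constants $a>0$, $b\ge0$, then $M(\phi+\psi)\ge(a+b)^n\nu$.
\end{lemm}

\begin{proof}
It suffices to work in a smaller ball, where $\phi,\psi$ are continuous up to the boundary and all the measures are finite. Approximate each of $\nu$, $M\phi-a^n\nu$ and $M\psi-b^n\nu$ weakly by finitely supported measures of the same mass. Theorem B(5) then gives convex functions $\phi_j\to\phi$ and $\psi_j\to\psi$ with $M\phi_j\ge a^n\nu_j$ and $M\psi_j\ge b^n\nu_j$, where $\nu_j$ is the approximation of $\nu$. At each atom $x$ of $\nu_j$, apply the Brunn-Minkowski inequality to
\begin{align*}
\partial\phi_j(x)+\partial\psi_j(x)\subset\partial(\phi_j+\psi_j)(x).
\end{align*}
This gives $M(\phi_j+\psi_j)\ge(a+b)^n\nu_j$, and we let $j\to\infty$ by Theorem B(2).
\end{proof}

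The \emph{convex envelope} $\Gamma$ of $w\in C(\bar B)$ is the supremum of the affine functions lying below $w$ on $\bar B$. Its \emph{contact set} is $K=\{x\in B:\Gamma(x)=w(x)\}$. It is essential that the next estimate holds with constant one.

\begin{lemm}\label{contact}
Let $u,v\in C(\bar B)$ be convex with $Mu=Mv=\mu$ in $B$, and let $w=u+\lambda(v-u)$ with $\lambda\notin[0,1]$. Then the convex envelope and the contact set of $w$ satisfy
\begin{align*}
M\Gamma\le\chi_K\,\mu\quad\text{in }B.
\end{align*}
\end{lemm}

\begin{proof}
Let an affine function $\ell$ support $\Gamma$ at $x\in B\setminus K$. Then $\ell\le w$, with equality at some $y\in\bar B$, since otherwise $\ell$ could be raised. We have $y\ne x$, and $\Gamma=\ell$ on the segment $[x,y]$ by convexity. Theorem B(1) now shows that $M\Gamma(B\setminus K)=0$.

Exchanging $u$ and $v$ if necessary, we may assume that $\lambda=-s<0$. Then $\Gamma+sv\le(1+s)u$, with equality on $K$. Hence $\partial(\Gamma+sv)(x)\subset(1+s)\partial u(x)$ for $x\in K$, and
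\begin{align}\label{touch}
M(\Gamma+sv)\le(1+s)^n\mu\quad\text{on }K.
\end{align}
Lemma \ref{minkowski} with $b=0$ gives $M\Gamma\le M(\Gamma+sv)$. Thus $M\Gamma=\rho\mu$ for a density $\rho$ vanishing outside $K$. For $a>1$, let $\nu$ be the restriction of $\mu$ to $\{\rho\ge a^n\}$. Since $M\Gamma\ge a^n\nu$ and $M(sv)\ge s^n\nu$, Lemma \ref{minkowski} and (\ref{touch}) give $(a+s)^n\nu\le(1+s)^n\nu$, so $\nu=0$. Therefore $\rho\le1$ $\mu$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harmonic}]
Let $\tau$ range over $\pm1,\pm\frac12,\pm\frac13,\dots$, and let $\Gamma_{k,\tau}$ and $K_{k,\tau}$ be the convex envelope and the contact set of $u_k+\tau g_k$. Since $u_k$ is convex and $|g_k|\le1$, we have $|\Gamma_{k,\tau}-u_k|\le|\tau|$. After passing to a diagonal subsequence, $\Gamma_{k,\tau}$ converges locally uniformly in $B$, for every $\tau$, to a convex function $\Gamma_\tau$ with $|\Gamma_\tau-q|\le|\tau|$.

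Lemma \ref{contact} applies as soon as $\epsilon_k<|\tau|$, and $Mu_k\to dx$ weakly. Hence
\begin{align}\label{mass}
M\Gamma_{k,\tau}\le\chi_{K_{k,\tau}}Mu_k\quad\text{for large }k,\qquad M\Gamma_\tau\le dx.
\end{align}
Along this subsequence, define for $x\in\bar B$
\begin{align*}
\lo(x)=\liminf_{k\to\infty,\ y\to x}g_k(y),\qquad \up(x)=\limsup_{k\to\infty,\ y\to x}g_k(y).
\end{align*}
These functions are lower and upper semicontinuous respectively, and $-1\le\lo\le\up\le1$. Passing to the limit in $\Gamma_{k,\pm\tau}\le u_k\pm\tau g_k$, we get
\begin{align}\label{below}
\Gamma_\tau\le q+\tau\lo,\qquad\Gamma_{-\tau}\le q-\tau\up\qquad\text{in }B,\quad\tau>0.
\end{align}

\medskip

\emph{Step 1: $\lo$ is superharmonic and $\up$ is subharmonic in $B$.}

Let a $C^2$ function $\varphi$ touch $\lo$ from below at $x_0\in B$. Interpolating between $\varphi$ and $-1$ with a cutoff function, we may assume that $\varphi\in C^2(\R^n)$ and $\varphi\le\lo$ on all of $\bar B$. As $\bar B$ is compact, $g_k\ge\varphi-o(1)$ uniformly on $\bar B$. For small $\tau>0$ the function $\psi=q+\tau\varphi$ is uniformly convex on $\bar B$, so $\Gamma_{k,\tau}\ge\psi-o(1)$. Thus $\Gamma_\tau\ge\psi$, with equality at $x_0$ by (\ref{below}).

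It follows that
\begin{align*}
\det(I+\tau D^2\varphi(x_0))\le1.
\end{align*}
Indeed, otherwise $\psi+\eta(r^2-|x-x_0|^2)$ would be convex with Hessian determinant greater than $1$ in $B_r(x_0)$, for small $\eta,r>0$. This function is at most $\Gamma_\tau$ on $\partial B_r(x_0)$ and exceeds it at $x_0$, contrary to (\ref{mass}) and Theorem B(3).

Letting $\tau\to0$ gives $\Delta\varphi(x_0)\le0$. So $\lo$ is superharmonic in the viscosity sense, which is equivalent to the classical sense. The same argument with $-g_k$ and $\Gamma_{-\tau}$ applies to $-\up$.

\medskip

\emph{Step 2: the set $Z=\{x\in B:\lo(x)<\up(x)\}$ has Lebesgue measure zero.}

Fix $\tau>0$. By (\ref{below}), $Z$ lies in the open set $O=\{x\in B:\Gamma_\tau+\Gamma_{-\tau}<2q\}$. At a point of $K_{k,\tau}\cap K_{k,-\tau}$ we have $\Gamma_{k,\tau}+\Gamma_{k,-\tau}=2u_k$, so a given compact subset of $O$ contains no such point when $k$ is large. On that compact set, (\ref{mass}) gives
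\begin{align*}
M\Gamma_{k,\tau}+M\Gamma_{k,-\tau}\le Mu_k.
\end{align*}
In the limit, $M\Gamma_\tau+M\Gamma_{-\tau}\le dx$ in $O$. Using this on $Z$ and (\ref{mass}) elsewhere, we obtain
\begin{align*}
M\Gamma_\tau+M\Gamma_{-\tau}\le(2-\chi_Z)\,dx\quad\text{in }B.
\end{align*}
As $\tau\to0$ we have $\Gamma_{\pm\tau}\to q$, so the left side tends weakly to $2\,dx$. Hence $|Z|=0$.

\medskip

By the two steps, for every ball $B_r(x)\Subset B$,
\begin{align*}
\up(x)\le\frac1{|B_r|}\int_{B_r(x)}\up=\frac1{|B_r|}\int_{B_r(x)}\lo\le\lo(x).
\end{align*}
So $\lo=\up$ everywhere in $B$. This function is harmonic, and the equality of the two limits means that $g_k$ converges to it locally uniformly.
\end{proof}

\section{Proof of Theorem \ref{main}}

After rescaling the coordinates and multiplying $u$ by a constant, we have $D=[0,1)^n$ and $\mu(D)=1$. The set $\partial u(\R^n)$ has positive measure, so it contains affinely independent points $p_0,\dots,p_n$, and $u(x)\ge\max_ip_i\cdot x-C$. If $p$ is their barycenter, then $u(x)-p\cdot x\to\infty$ as $|x|\to\infty$. Subtracting an affine function and translating the origin affect neither the hypotheses nor the conclusion. We may therefore assume that $u\ge u(0)=0$ and that the open convex sets
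\begin{align*}
S_t=\{x\in\R^n:u(x)<t\},\qquad t>0,
\end{align*}
are bounded. They increase to $\R^n$.

For an invertible matrix $T$ and $t>0$,
\begin{align}\label{scaling}
M\Big(\frac{u(T\,\cdot)}{t}\Big)=\frac{(\det T)^2}{t^n}\,\mu_T,\qquad\text{where }\mu_T(E)=\frac{\mu(TE)}{|\det T|}.
\end{align}
The measures $\mu_T$ and $dx$ give the same mass to each cell $T^{-1}(z+D)$, $z\in\mathbb Z^n$. Hence $\mu_T\to dx$ weakly as $\|T^{-1}\|\to0$.

The first lemma is the usual normalization of sections.

\begin{lemm}\label{blowdown}
(1) There are $\sigma\in(0,1)$ and $t_0>0$ such that $2^\sigma S_t\subset S_{2t}$ for all $t\ge t_0$.

(2) Every sequence $t_k\to\infty$ has a subsequence along which $u(T_kx)/t_k\to q(x)$ locally uniformly in $\R^n$, for suitable invertible matrices $T_k$.
\end{lemm}

\begin{proof}
John's lemma gives an invertible matrix $L_t$ and a point $y_t$ with
\begin{align*}
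B_1(y_t)\subset\Omega_t:=L_t^{-1}S_t\subset B_n(y_t).
\end{align*}
Since $0\in\Omega_t$, we have $\Omega_t\subset B_{2n}$. Since $S_t$ eventually contains any given ball, it follows that $\|L_t^{-1}\|\to0$ as $t\to\infty$. Put $U_t(x)=u(L_tx)/t$, so that $MU_t=\kappa_t\mu_{L_t}$ with a constant $\kappa_t>0$, by (\ref{scaling}).

Choose $t_0$ so that the cells have diameter less than $\frac14$ for $t\ge t_0$. For such $t$,
\begin{align*}
\mu_{L_t}(B_{1/2}(y_t))\ge|B_{1/4}|,\qquad\mu_{L_t}(\Omega_t)\le|B_{3n}|.
\end{align*}
As $0\le U_t\le1$ in $B_1(y_t)$, we have $\partial U_t(B_{1/2}(y_t))\subset\bar B_2$. Thus $\kappa_t\le8^n$ and $MU_t(\Omega_t)\le C(n)$. Theorem B(4), applied to $U_t-1$, gives $c=c(n)\in(0,1)$ such that
\begin{align*}
\{U_t<\tfrac12\}+B_c\subset\Omega_t\subset B_{2n}.
\end{align*}
Therefore $(1+\frac c{2n})S_{t/2}\subset S_t$, which proves (1) with $2^\sigma=1+\frac c{2n}$.

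We also get $B_c\subset\Omega_t$, so by (1), $0\le U_t<2^j$ in $2^{j\sigma}B_c$ for all $j\ge0$. A subsequence of the convex functions $U_{t_k}$ thus converges locally uniformly in $\R^n$ to some $U$, with $\kappa_{t_k}\to\kappa$ and $MU=\kappa\,dx$. We have $U\ge U(0)=0$, and $U\ge1$ on $\partial B_{2n}$. Hence $\partial U(B_{2n})\supset B_{1/(2n)}$, and $\kappa>0$. By Theorem C, $U$ is a positive definite quadratic form. Choose a matrix $L$ with $U(Lx)=q(x)$, and take $T_k=L_{t_k}L$.
\end{proof}

Next we prove a Liouville property for the difference of two solutions.

\begin{prop}\label{liouville}
Let $\tilde u:\R^n\to\R$ be convex with $M\tilde u=\mu$, and put $g=\tilde u-u$. If $\sup_{S_t}|g|=O(t^\beta)$ as $t\to\infty$ for some $\beta<1$, then $g$ is affine.
\end{prop}

\begin{proof}
Suppose that $g$ is not affine. Then
\begin{align*}
E(t)=\min_{\ell\text{ affine}}\ \sup_{S_t}|g-\ell|
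\end{align*}
is positive for large $t$, and $E(t)=O(t^\beta)$. We claim that, with $C_0=C_0(n)$,
\begin{align}\label{decay}
\limsup_{t\to\infty}\frac{E(\theta t)}{E(t)}\le C_0\theta\qquad\text{for }0<\theta<\tfrac1{16}.
\end{align}

Take $t_k\to\infty$ along which the ratio tends to its upper limit, and let $\ell_k$ attain $E(t_k)$. Pass to the subsequence in Lemma \ref{blowdown}(2), and set
\begin{align*}
u_k(x)=\frac{u(T_kx)}{t_k},\qquad v_k(x)=\frac{(\tilde u-\ell_k)(T_kx)}{t_k},\qquad\epsilon_k=\frac{E(t_k)}{t_k}.
\end{align*}
Then $Mu_k=Mv_k$ and $\epsilon_k\to0$. Since the $u_k$ are convex and tend to $q$, for large $k$ we have
\begin{align*}
\bar B\subset\{u_k<1\}=T_k^{-1}S_{t_k},\qquad T_k^{-1}S_{\theta t_k}=\{u_k<\theta\}\subset B_{2\sqrt\theta}.
\end{align*}
The first inclusion gives $|v_k-u_k|\le\epsilon_k$ on $\bar B$. By Theorem \ref{harmonic}, a subsequence of
\begin{align*}
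g_k(x)=\frac{(g-\ell_k)(T_kx)}{E(t_k)}
\end{align*}
converges locally uniformly in $B$ to a harmonic function $h$ with $|h|\le1$. Let $\ell$ be the first order Taylor polynomial of $h$ at $0$. The interior bound for $D^2h$ gives $|h-\ell|\le C_0\theta$ in $B_{2\sqrt\theta}\subset B_{1/2}$. By the second inclusion,
\begin{align*}
\frac{E(\theta t_k)}{E(t_k)}\le\sup_{B_{2\sqrt\theta}}|g_k-\ell|\le C_0\theta+o(1),
\end{align*}
which proves (\ref{decay}).

Fix $\gamma\in(\beta,1)$, and then $\theta\in(0,\frac1{16})$ with $C_0\theta<\theta^\gamma$. By (\ref{decay}), $E(t)\ge\theta^{-\gamma}E(\theta t)$ for all large $t$. So for a fixed large $t$ we have $E(\theta^{-j}t)\ge\theta^{-j\gamma}E(t)>0$ for all $j\ge1$. This is incompatible with $E(\theta^{-j}t)=O(\theta^{-j\beta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a coordinate vector $e_i$. By periodicity, $\tilde u=u(\cdot+e_i)$ satisfies $M\tilde u=\mu$. Iterating Lemma \ref{blowdown}(1), we find $c_1>0$ such that $S_t\supset B_{c_1t^\sigma}$ for $t\ge t_0$. Also $S_t+(2^\sigma-1)S_t=2^\sigma S_t\subset S_{2t}$. Hence there is $c_2>0$ such that $x\pm re_i\in S_{2t}$ whenever $x\in S_t$ and $r=c_2t^\sigma$. For large $t$ we have $r\ge1$, and convexity gives, for $x\in S_t$,
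\begin{align*}
-\frac{2t}r\le\frac{u(x)-u(x-re_i)}r\le u(x+e_i)-u(x)\le\frac{u(x+re_i)-u(x)}r\le\frac{2t}r.
\end{align*}
Proposition \ref{liouville} therefore applies with $\beta=1-\sigma$. We obtain a matrix $A=(A_{ij})$ and numbers $d_i$ such that
\begin{align*}
u(x+e_i)-u(x)=(Ax)_i+d_i,\qquad x\in\R^n,\quad1\le i\le n.
\end{align*}

The matrix is symmetric, because $A_{ij}=u(e_i+e_j)-u(e_i)-u(e_j)+u(0)$. With $b_i=d_i-\frac12A_{ii}$, the polynomial $\frac12x^TAx+b\cdot x$ has the same increments as $u$. Thus $v=u-\frac12x^TAx-b\cdot x$ is periodic.

In particular $v$ is bounded, so $u(Rx)/R^2\to\frac12x^TAx$ locally uniformly as $R\to\infty$. The limit is convex, and its Monge-Amp\`ere measure is $dx$, by (\ref{scaling}) and Theorem B(2). Hence $\det A=1$ and $A$ is positive definite.

Finally, if $\mu=f\,dx$ with $0<\inf f\le\sup f<\infty$, apply Theorem D to $u$ in a section $S_t\supset[-1,2]^n$. By periodicity, $v\in C^{1,\alpha}(\R^n)$.
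\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization II: Equations in non-divergence form}, Comm. Pure Appl. Math. 42 (1989), 139--172.

\bibitem{BP} G. Barles and B. Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 557--579.

\bibitem{C1} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990), 129--134.

\bibitem{C2} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. 131 (1990), 135--150.

\bibitem{C3} L. A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991), 965--969.

\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, \emph{Properties of the solutions of the linearized Monge-Amp\`ere equation}, Amer. J. Math. 119 (1997), 423--465.

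\bibitem{CL1} L. A. Caffarelli and Y. Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. 56 (2003), 549--583.

\bibitem{CL2} L. A. Caffarelli and Y. Y. Li, \emph{A Liouville theorem for solutions of the Monge-Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 97--120.

\bibitem{Ca} E. Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. 5 (1958), 105--126.

\bibitem{D} S. Dinew, \emph{An inequality for mixed Monge-Amp\`ere measures}, Math. Z. 262 (2009), 1--15.

\bibitem{F} A. Figalli, \emph{The Monge-Amp\`ere equation and its applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem{G} C. E. Guti\'errez, \emph{The Monge-Amp\`ere equation}, Birkh\"auser, Boston, 2001.

\bibitem{JLTT} T. Jin, Y. Y. Li, H. V. Tran and X. Tu, \emph{A Liouville theorem for convex functions with periodic Monge-Amp\`ere measure}, arXiv:2511.15021.

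\bibitem{J} K. J\"orgens, \emph{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. 127 (1954), 130--134.

\bibitem{Le} N. Q. Le, \emph{A variational approach to degenerate Monge-Amp\`ere equations with mixed measures and monotonicity}, arXiv:2603.19114.

\bibitem{LL} Y. Y. Li and S. Lu, \emph{Monge-Amp\`ere equation with bounded periodic data}, Anal. Theory Appl. 38 (2022), 128--147; arXiv:1906.02800.

\bibitem{MS} J. Moser and M. Struwe, \emph{On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus}, Bol. Soc. Brasil. Mat. 23 (1992), 1--20.

\bibitem{P} A. V. Pogorelov, \emph{On the improper convex affine hyperspheres}, Geom. Dedicata 1 (1972), 33--46.

\bibitem{S} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\end{thebibliography}

\end{document}
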